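# The exact order of exponential sums with multiplicative coefficients over smooth numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain a log-free large sieve inequality for the first moment of the character twists of a multiplicative function on smooth numbers. With its help we determine, up to constant factors, the maximal size of an exponential sum with multiplicative coefficients and denominator $q$ over the $y$-smooth integers up to $x$, for all $x\ge y\ge q^{3/2+\varepsilon}$. It follows that a conjecture of Granville–Lamzouri, known to fail in general, is true for completely multiplicative functions, and is true for all multiplicative functions unless $y=(\log x)^{2+o(1)}$.

## 1. Introduction

Let $\mathcal F$ be the class of multiplicative functions with $|f(n)|\le1$, and write $e(\theta)=e^{2\pi i\theta}$. A classical estimate of Montgomery–Vaughan [18] states that
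$$\sum_{n\le x}f(n)e(an/q)\ll\frac{x}{\log x}+\frac{x}{\sqrt{\varphi(q)}}$$
for $f\in\mathcal F$, $(a,q)=1$ and $q\le x/\log^3x$. Recently Robles [19] and Gou [8] replaced $\varphi(q)$ by $q$, which is best possible. Here we find the best possible estimate when $n$ is restricted to smooth numbers. The main tool is an inequality for character sums, which we state first.

The letter $p$ is reserved for primes. We denote by $\mathcal S(x,y)$ the set of $n\le x$ with no prime factor exceeding $y$, by $\Psi(x,y)$ its cardinality, and by $\Psi_q(x,y)$ the number of its elements coprime to $q$. Implied constants may depend on a fixed $\varepsilon>0$. We say that $y$ is *large* if
$$\log x\le\exp\big(\sqrt{\log y}\big),\tag{1.1}$$
and *small* otherwise.

**Theorem 1.** *Let $x\ge1$, $y\ge\max(2,q^{3/2+\varepsilon})$ and assume (1.1). Then for every $f\in\mathcal F$*
$$\sum_{\chi\bmod q}\ \max_{X\le x}\Big|\sum_{n\in\mathcal S(X,y)}f(n)\chi(n)\Big|\ll\frac{\varphi(q)}q\Psi(x,y)+\sqrt{qxy}\,\log^3(2q).$$

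The first term on the right is just the trivial bound for a single character.

We now come to the exponential sums
$$S_f(x,y;\theta)=\sum_{n\in\mathcal S(x,y)}f(n)e(n\theta),$$
for which earlier estimates are due, among others, to de la Bretèche–Tenenbaum [4] and de la Bretèche–Granville [2]. Granville–Lamzouri [11] asked for best possible bounds over $\mathcal F$. They conjectured that if $(a,q)=1$, $|\theta-a/q|\le1/(qx)$ and $x\ge y\ge q^2$, then
$$S_f(x,y;\theta)\ll\frac{\Psi(x,y)}{\sqrt q}+\frac{\sqrt{xy}}{\log x},\tag{1.2}$$
and showed that each term is attained in certain ranges. With $u=\log x/\log y$ and $A$ fixed, they proved
$$S_f(x,y;\theta)\ll\frac{2^{\omega(q)/2}}{\sqrt q}\Psi(x,y)+\frac{\sqrt{xy}}{\log x}+\Psi(x,q^2)$$
for $q\le\exp(\log x/(\log\log x)^{1/4})$ and $y\ge(2q)^{\log(u+1)/A}$. The case $y=x$ of (1.2) is contained in [8] and [19], where larger $q$ are also allowed. However, Gou [8] gave a counterexample to (1.2) in general. This left open both the true order of magnitude and the extent to which (1.2) is valid.

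To state the answer, let $\alpha=\alpha(x,y)>0$ be the saddle point, defined by $\sum_{p\le y}\log p/(p^\alpha-1)=\log x$, and put
$$\kappa(q,\sigma)=\prod_{p^\nu\|q}\max\Big\{p^{-\nu/2}\,\frac{1-p^{-\sigma}}{1-p^{-1}},\ \ p^{-\nu\sigma}\Big(1+\frac{p^\sigma-1}{p-1}\Big)\Big\},\tag{1.3}$$
$$M(x,y;q)=\max_{(a,q)=1}\ \sup_{f\in\mathcal F}|S_f(x,y;a/q)|.$$

**Theorem 2.** *Uniformly for $x\ge y\ge\max(2,q^{3/2+\varepsilon})$ we have*
$$M(x,y;q)\asymp\kappa(q,\alpha)\Psi(x,y)+\mathbf 1_{y>x/q}\,\frac{\sqrt{xy}}{\log x}.$$
*The upper bound also holds for $S_f(x,y;\theta)$ whenever $(a,q)=1$ and $|\theta-a/q|\le1/(qx)$.*

**Corollary.** *The conjectured bound (1.2) holds in its full range for completely multiplicative $f\in\mathcal F$. For any fixed $\eta>0$ it holds for all $f\in\mathcal F$, with a constant depending on $\eta$, unless $(\log x)^{2-\eta}<y<(\log x)^{2+\eta}$.*

The exceptional window corresponds to $\alpha$ close to $1/2$. Its presence is explained by the formula
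$$\kappa(q,1/2)=\frac1{\sqrt q}\prod_{p|q}\Big(1+\frac1{\sqrt p+1}\Big),\tag{1.4}$$
in which the product is unbounded.

The proofs rest on the bilinear method of Montgomery–Vaughan [18], Kátai [15] and Bourgain–Sarnak–Ziegler [1]. As in Cafferata–Perelli–Zaccagnini [5], sieve densities are retained in the Cauchy–Schwarz inequality, so that the ranges can be summed without loss. The extraction of two large primes occurs in Granville–Harper–Soundararajan [10] and in Gou [9]. Most of our work concerns the integers lacking two such primes. For these we also need a sieved Halász–Montgomery inequality, of the kind used by Matomäki–Teräväinen [16]. The Carleson–Hunt theorem was applied to the case $y=x$ by Robles [19], and for small $y$ we use the saddle point method in the spirit of Soundararajan [20].

## 2. Proof of Theorem 1

The theorem is trivial for bounded $q$. We therefore assume that $\varepsilon\le1/10$ and that $q$ is sufficiently large, and we write
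$$\mathcal L=\log q,\qquad\delta=\varepsilon/20,\qquad u=\max(1,\log x/\log y).$$

**2.1. Set up.** Under (1.1) we have
$$\Psi(x,y)\asymp x\rho(u)\gg xu^{-6u/5},\qquad\Psi(x/d,y)\ll d^{-9/10}\Psi(x,y)\quad(d\ge1),\tag{2.1}$$
where $\rho$ is Dickman's function; see Hildebrand [13] and Théorème 2.4 of [3]. Moreover, for $x\ge q$, Théorème 1 of Fouvry–Tenenbaum [6] gives
$$\Psi_q(4x,y)\asymp\Psi_q(x,y)\asymp\frac{\varphi(q)}q\Psi(x,y).\tag{2.2}$$
These estimates are elementary when $x\le y$.

For an arithmetical function $b$ put
$$\|b\|_x=\sum_{\chi\bmod q}\max_{X\le x}\Big|\sum_{n\le X}b(n)\chi(n)\Big|,\qquad\|b\|=\sup_x\|b\|_x.$$
This is subadditive in $b$, and
$$\|b*c\|_x\le\sum_m|c(m)|\,\|b\|_{x/m}.\tag{2.3}$$

We may suppose that $f(p^k)=0$ if $p|q$ or $p>y$. Define a multiplicative function by $g(p^k)=f(p)^k/k!$, so that its Dirichlet series is $\exp(\sum_pf(p)p^{-s})$. It suffices to prove that
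$$\|g\|_x\ll\frac{\varphi(q)}q\Psi(x,y)+\sqrt{qxy}.\tag{2.4}$$
Indeed, $f=g*h$ with $h$ multiplicative, $h(p)=0$ and $|h(p^k)|\le3$. Hence $\sum_m|h(m)|m^{-13/20}\ll1$ and $\sum_{m\le q^4}|h(m)|m^{-1/2}\ll\mathcal L^3$. In (2.3) we use (2.4) and (2.1) for $m\le q^4$. For $m>q^4$ we use
$$\|g\|_{x/m}\le\varphi(q)\Psi(x/m,y)\ll\frac{\varphi(q)}q\,m^{-13/20}\Psi(x,y).$$
Theorem 1 follows.

**2.2. Bilinear and trilinear forms.** A *block of size* $L\ge1$ is a function $a$ supported in $[L,2L]$ with $|a(l)|\le1$. For $z\ge2$, it is *$z$-rough* if it vanishes on the integers having a prime factor less than $z$. We write
$$A(\chi,t)=\sum_la(l)\chi(l)l^{-it},\qquad\Omega=\{\chi\bmod q\}\times[-\mathcal L,\mathcal L],$$
and give $\Omega$ the product of counting measure and Lebesgue measure.

**Lemma 2.1.** *Let $a$ be a block of size $L$.*

(a) *We have $\int_\Omega|A|^2\ll(\varphi(q)L/q)^2+qL\mathcal L$.*

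(b) *If $a$ is $z$-rough and $L\ge qz\mathcal L$, then $\int_\Omega|A|^2\ll L^2/\log^2z$.*

(c) *If $a$ is $z$-rough, $L\ge z$ and $V=C_0zq^{1/4}\mathcal L\sqrt L$ with a large absolute constant $C_0$, then*
$$\int_{\Omega\cap\{|A|>V\}}|A|^2\ll L^2/\log^2z.$$

*Proof.* Orthogonality of characters and a Fejér majorant in $t$ give
$$\int_\Omega|A|^2\ll\varphi(q)\mathcal L\sum_{\substack{l\equiv l'\ (q),\ (l,q)=1\\|l-l'|\le2L/\mathcal L}}|a(l)a(l')|.$$
For each $l$ there are $O(1+L/(q\mathcal L))$ values of $l'$. There are $O(L)$ values of $l$, and $O(\varphi(q)L/q)$ if $L\ge q$. This proves (a). In case (b) the upper bound sieve leaves $O(L/\log z)$ values of $l$ and, for each of them, $O(L/(\varphi(q)\mathcal L\log z))$ values of $l'$.

For (c), let $\lambda_d$ be the upper linear sieve weights of level $z^2$ for the primes $p<z$, $p\nmid q$; see [7]. Thus $|\lambda_d|\le1$ and $\sum_d\lambda_d/d\ll q/(\varphi(q)\log z)$. Fix a smooth $w\ge\mathbf 1_{[1,2]}$ supported in $[1/2,3]$. By the Pólya–Vinogradov inequality, every character $\psi$ mod $q$ satisfies
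$$\sum_{n\le v}\psi(n)=\mathbf 1_{\psi=\psi_0}\frac{\varphi(q)}qv+O(\sqrt q\,\mathcal L).$$
Partial summation therefore yields, for $|t|\le2\mathcal L$,
$$\sum_l\Big(\sum_{d|l}\lambda_d\Big)w(l/L)\psi(l)l^{-it}\ll\frac{\mathbf 1_{\psi=\psi_0}\,L}{(1+t^2)\log z}+z^2\sqrt q\,\mathcal L^2.$$
By duality and Schur's test, every measurable $\mathcal E\subset\Omega$ satisfies
$$\int_{\mathcal E}|A|^2\ll\Big(\frac L{\log z}+|\mathcal E|z^2\sqrt q\,\mathcal L^2\Big)\sum_l|a(l)|^2.$$
Take $\mathcal E=\{|A|>V\}$. Then $|\mathcal E|\le V^{-2}\int_{\mathcal E}|A|^2$, so the second term is absorbed by the left hand side. Finally $\sum_l|a(l)|^2\ll L/\log z$. ∎

**Lemma 2.2.** *Let $a_i$ be blocks of size $L_i$.*

(i) *If $a_i$ is $z_i$-rough and $L_i\ge qz_i\mathcal L$ for $i=1,2$, then*
$$\|a_1*a_2\|\ll\frac{L_1L_2}{\log z_1\log z_2}.$$

(ii) *If this is assumed only for $i=2$, then*
$$\|a_1*a_2\|\ll\Big(\frac{\varphi(q)}qL_1+\sqrt{qL_1\mathcal L}\Big)\frac{L_2}{\log z_2}.$$

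(iii) *If $a_1,a_2,a_3$ are $z$-rough, $z\le q^{\delta/2}$ and $L_i\le q^{1+3\delta}$, then with $N=L_1L_2L_3$*
$$\|a_1*a_2*a_3\|\ll\frac N{\log^3z}+q^{5/4+4\delta}\sqrt N.$$

*Proof.* Let $W$ be continuous, equal to $1$ on $[0,1]$, linear on $[1,1+q^{-2}]$ and zero afterwards. For $0<\sigma\le1$ its Mellin transform satisfies
$$\widetilde W(\sigma+it)\ll\frac{\Phi(t)}\sigma,\qquad\Phi(t)=\min\Big(\frac1{1+|t|},\frac{q^2}{(1+|t|)^2}\Big).$$
The maxima of $\Phi$ on the intervals $[(2j-1)\mathcal L,(2j+1)\mathcal L]$ have sum $O(1)$. Hence for any $H\ge0$
$$\sum_\chi\int_{\mathbb R}H(\chi,t)\Phi(t)\,dt\ll\sup_{t_0}\int_\Omega H(\chi,t_0+t).\tag{2.5}$$

We first replace the condition $n\le X$ by the weight $W(n/X)$. In cases (i) and (ii), once $l_1$ is fixed, this affects only the $l_2$ in an interval of length at most $L_2/q$. By the sieve, the total error over all characters is
$$\ll\varphi(q)\frac{L_2}{q\log z_2}\sum_l|a_1(l)|.$$
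In case (iii) the divisor bound shows that the error is $\ll q^\delta(N/q+q)$. All these errors are acceptable.

We may assume $X\le8\prod L_i$. Apply Mellin inversion on $\sigma=1$ and then (2.5). Absorbing $(L_i/l)l^{-it_0}$ into $a_i(l)$, we are left with bounding $\int_\Omega\prod_i|A_i|$. Statements (i) and (ii) now follow from the Cauchy–Schwarz inequality and Lemma 2.1 (a), (b).

In case (iii) let $V_i$ be as in Lemma 2.1 (c). By (a) we have $\int_\Omega|A_j|^2\ll q^{1+3\delta}L_j$. So the part of $\Omega$ where $|A_i|\le V_i$ for some $i$ contributes
$$\ll zq^{1/4}\mathcal L\,q^{1+3\delta}\sqrt N\ll q^{5/4+4\delta}\sqrt N.$$
The remaining part is empty unless all $L_i\ge z$. There we use $|A_3|\ll L_3/\log z$, the Cauchy–Schwarz inequality and (c). ∎

**2.3. Integers composed of small primes.** Choose $Q\in(q^{1+\delta}/2,q^{1+\delta}]$ such that $y/Q$ is a power of $2$, and let $g_0$ be the restriction of $g$ to the $Q$-smooth integers.

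**Lemma 2.3.** *For $0\le\eta\le1/10$ and $X\ge1$ we have*
$$\|g_0\|_X\ll\frac{\varphi(q)}qX^{1-\eta}\exp\big(O(Q^\eta)\big)+q^{5/4+7\delta}\min(X,q^6)^{1/2}.$$

*Proof.* Put $z_i=Q^{(1+\delta)^{-i}}$ and $\beta_i=\log z_i/\mathcal L$. A prime has *class* $i\ge1$ if it lies in $(z_i,z_{i-1}]$. Only classes $i\ll\log\mathcal L$ occur, and $\beta_i\le1$ for $i\ge1$.

The *type* of an integer is the multiset $\mathbf k$ of the classes of its prime factors, counted with multiplicity. If class $i$ occurs $k_i$ times, the *length* of $\mathbf k$ is $\ell(\mathbf k)=\sum k_i\beta_i$. An integer of type $\mathbf k$ lies between $q^{\ell(\mathbf k)}$ and $q^{(1+\delta)\ell(\mathbf k)}$.

Let $g_{\mathbf k}$ be the restriction of $g_0$ to type $\mathbf k$. Its Dirichlet series is $\prod_iP_i(s)^{k_i}/k_i!$, where $P_i(s)$ is the sum of $f(p)p^{-s}$ over class $i$. Consequently
$$g_{\mathbf k+\mathbf k'}=c\,g_{\mathbf k}*g_{\mathbf k'}\quad\text{with a constant }0<c\le1.\tag{2.6}$$

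The types with $\ell(\mathbf k)\le\delta$ contribute at most $q^{1+2\delta}$. For any other type, list the classes in increasing order, that is, starting from the largest primes. Let $\mathbf r$ be the shortest initial segment such that
$$\ell(\mathbf r)\ge4\qquad\text{or}\qquad\ell(\mathbf k-\mathbf r)\le\delta.$$
Let $j$ be the last class in $\mathbf r$ and put $K=(1+\delta)^j$. By minimality $\ell(\mathbf r)<5$, so for given $j$ there are $\exp(O(j^2))$ possibilities for $\mathbf r$. Also by minimality, every $m$ in the support of $g_{\mathbf k-\mathbf r}$ satisfies
$$m\ge q^\delta/z_j,\qquad(m,q)=1,\qquad p|m\Rightarrow p\le z_{j-1},\tag{2.7}$$
and moreover $m\le q^{2\delta}$ if $\ell(\mathbf r)<4$. By (2.3) and (2.6),
$$\|g_0\|_X\le q^{1+2\delta}+\sum_{\mathbf r}\sum_m\|g_{\mathbf r}\|_{X/m},\tag{2.8}$$
where $m$ is subject to these conditions.

Write $\mathbf r=\mathbf r_1+\mathbf r_2+\mathbf r_3$. Here $\mathbf r_1$ is the longest initial segment of length less than $1+\delta$, $\mathbf r_2$ consists of the next class, if there is one, and $\mathbf r_3$ is the rest. If $\ell(\mathbf r_3)\ge1+\delta$, then $\mathbf r_1+\mathbf r_2$ and $\mathbf r_3$ both have length at least $1+\delta$. Otherwise all three parts have length less than $1+\delta$, and $\ell(\mathbf r)<4$.

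Factor $g_{\mathbf r}$ accordingly by (2.6), and split the factors into dyadic blocks. These are $z$-rough with $z=\max(2,\min(z_j,q^{\delta/2}))$, and $\log z\gg\mathcal L/K$. Lemma 2.2 (i) in the first case and (iii) in the second give
$$\|g_{\mathbf r}\|_Y\ll\frac{K^3}{\mathcal L}\min(Y,q^6)+\mathbf 1_{\ell(\mathbf r)<4}\,\mathcal L^2q^{5/4+4\delta}\min(Y,q^6)^{1/2}.\tag{2.9}$$
There are $q^{o(1)}$ types $\mathbf r$ in all, and at most $q^{2\delta}$ values of $m$ when $\ell(\mathbf r)<4$. So the last term of (2.9) contributes acceptably to (2.8).

In the first term we use $\min(Y,q^6)\le Y^{1-\eta}Q^{6\eta}$. Put $v=z_{j-1}\ge2$ and $\eta'=1/(20\log v)$, so that $\eta+\eta'\le1/5$. By convexity $p^{\eta+\eta'}-1\ll Q^\eta\log p/\log v$ for $p\le v$. Rankin's trick and (2.7) therefore give
$$\sum_mm^{\eta-1}\le\Big(\frac{q^\delta}{z_j}\Big)^{-\eta'}\prod_{\substack{p\le v\\p\nmid q}}\big(1-p^{\eta+\eta'-1}\big)^{-1}\ll e^{-cK}\,\frac{\varphi(q)}q\,\mathcal L\exp\big(O(Q^\eta)\big)$$
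with $c=c(\delta)>0$. The lemma follows, since $\sum_j\exp(O(j^2))K^3e^{-cK}\ll1$. ∎

**2.4. Completion of the proof.** Let $\varpi$ be the restriction of $f$ to the primes in $(Q,y]$. Then
$$g=g_0+g_0*\varpi+g_2,\qquad g_2=g_0*\Big(\sum_{k\ge0}\frac{\varpi^{*k}}{(k+2)!}\Big)*\varpi*\varpi.$$
A superscript $+$ denotes the same function formed with $f(p)=1$ for all $p\le y$, $p\nmid q$. The interval $(Q,y]$ is a union of intervals $(P,2P]$. On each of them $\varpi$ is a $z$-rough block with $z=P^{\delta/3}$, and $P\ge qz\mathcal L$.

Lemma 2.2 (i) and Chebyshev's estimates give $\|\varpi*\varpi\|_X\ll\sum_{n\le4X}(\varpi^+*\varpi^+)(n)$. Since $g_2(n)=0$ for $n\le q$, (2.3) and (2.2) imply
$$\|g_2\|_x\ll\mathbf 1_{x>q}\sum_{n\le4x}g^+(n)\ll\frac{\varphi(q)}q\Psi(x,y).\tag{2.10}$$

Next consider $g_0*\varpi$, and let $m$ be the argument of $g_0$. By Lemma 2.2 (ii), the terms with $m<q^6$ contribute
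$$\ll\sum_{L=2^i<q^6}\Big(\frac{\varphi(q)}qL+\sqrt{qL\mathcal L}\Big)\frac{\min(y,x/L)}{\mathcal L}\ll\frac{\varphi(q)}q\min(x,q^6y)+\sqrt{qxy}.$$
This is acceptable, because $\min(x,q^6y)\le\min(x,y^5)\ll\Psi(x,y)$.

The remaining terms, together with $g_0$ itself, contribute at most
$$\|g_0\|_x+2\sum_{Q<p\le\min(y,x/q^6)}\|g_0\|_{x/p}.$$
We apply Lemma 2.3 with
$$\eta=\frac1{\log Q}+\frac{5\log u}{4\log y}.$$
Here $\eta\le1/10$ by (1.1), and $Q^\eta\ll u$. The second term in the lemma contributes $\ll\sqrt{qxy}+q^{-1}\min(x,q^6y)$, since $y\ge q^{3/2+\varepsilon}$. As $x/p\ge y^{u-1}$, the first term contributes
$$\ll\frac{\varphi(q)}q\,x\,e^{O(u)}u^{-5u/4}\Big(1+\sum_{Q<p\le x}\frac{(x/p)^{-1/\log Q}}p\Big).$$
The last sum is $O(1)$, as one sees by splitting it at $\sqrt x$. In view of (2.1) and (2.10), this proves (2.4) and hence Theorem 1.

## 3. Proof of Theorem 2

We have $\alpha<2$ and $\alpha\le1+O(1/\log y)$, so $\kappa(q,\alpha)\ge q^{-\alpha}\gg1/q$. Replacing $\theta$ by $a/q$ changes $S_f$ by $O(\Psi(x,y)/q)$. It is therefore enough to consider $\theta=a/q$.

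**3.1. Gauss sums.** Put
$$G(n,\chi)=\frac1{\varphi(q)}\sum_{b\bmod q}\overline\chi(b)e(bn/q),\qquad\Delta(\sigma)=\prod_{p|q}(1-p^{-\sigma}).$$
Write $n=dm$, where $d|q^\infty$ and $(m,q)=1$. Then
$$f(n)e(an/q)=\sum_{\chi\bmod q}\chi(a)f(d)G(d,\chi)\,f(m)\chi(m).\tag{3.1}$$

For $p^\nu\|q$ let $\chi_p$ be the component of $\chi$ modulo $p^\nu$, and let $G_p$ be its normalized Gauss sum. Then $G(n,\chi)=c_\chi\prod_{p|q}G_p(n)$ with $|c_\chi|=1$, and $G_p(p^vm)=\chi_p(m)G_p(p^v)$ for $p\nmid m$. The following evaluations are standard.

- If $\chi_p$ has conductor $p^\mu>1$, then $G_p(p^v)=0$ unless $v=\nu-\mu$, in which case $|G_p(p^v)|=p^{\mu/2}/\varphi(p^\mu)$.
- If $\chi_p$ is principal, then $G_p(p^v)$ equals $1$ for $v\ge\nu$, equals $-1/(p-1)$ for $v=\nu-1$, and vanishes otherwise.

In the principal case, $(1-p^{-\sigma})\sum_v|G_p(p^v)|p^{-v\sigma}$ is the second entry of the maximum in (1.3). In the other case it equals
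$$p^{-\mu/2-(\nu-\mu)\sigma}\frac{1-p^{-\sigma}}{1-p^{-1}}.\tag{3.2}$$
This is at most the first entry if $\sigma\ge1/2$, and at most the second if $\sigma\le1/2$. Hence for every $\chi$ and $\sigma>0$
$$\sum_{d|q^\infty}|G(d,\chi)|d^{-\sigma}\le\frac{\kappa(q,\sigma)}{\Delta(\sigma)}.\tag{3.3}$$
If $1/2+\eta\le\sigma\le2$, the ratio of the second entry to the first is $O(p^{-\eta}+p^{-1/2})$. Thus in this range
$$\kappa(q,\sigma)\asymp_\eta\Delta(\sigma)\frac{\sqrt q}{\varphi(q)}.\tag{3.4}$$

The factorization of $G$ also shows that for each $\chi$ there is a unimodular multiplicative $f$ such that $f(n)G(n,\chi)$ has constant argument wherever it is non-zero. Averaging $\overline\chi(a)S_f(x,y;a/q)$ over $a$, we obtain
$$M(x,y;q)\ge\sum_{n\in\mathcal S(x,y)}|G(n,\chi)|.\tag{3.5}$$
Periodic multiplicative functions also appear in the counterexample of [8].

For principal $\chi$, (3.5) gives $M(x,y;q)\ge\Psi(x/q,y)$. Since $\Psi(2X,y)\ll\Psi(X,y)$ for $X\ge1$, see [14], Theorem 2 holds for bounded $q$. From now on $q$ is sufficiently large, $\varepsilon\le1/10$ and $\mathcal L=\log q$.

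**3.2. The upper bound for large $y$.** Under (1.1) we have $1-\alpha\ll\log(2u)/\log y\ll(\log y)^{-1/2}$; see [14]. Therefore
$$\log\frac{\Delta(\alpha)}{\Delta(1)}\ll|1-\alpha|\sum_{p|q}p^{-4/5}\ll1,$$
and (3.4) gives $\kappa(q,\alpha)\asymp q^{-1/2}$.

Let $\Gamma_j$ be the maximum over $\chi$ of the sum of $|G(d,\chi)|$ for $d|q^\infty$, $2^j\le d<2^{j+1}$. Taking $\sigma=3/4$ and $\sigma=1/2$ in (3.3), and using (3.4) and (1.4), we get
$$\Gamma_j\ll2^{3j/4}\frac{\sqrt q}{\varphi(q)},\qquad\Gamma_j\ll2^{j/2}q^{-1/2}e^{O(\sqrt{\mathcal L})}.$$
With $f$ restricted to the $y$-smooth integers, (3.1) yields $|S_f(x,y;a/q)|\le\sum_j\Gamma_j\|f\|_{x/2^j}$.

For $2^j>q^{10}$ we estimate $\|f\|_{x/2^j}$ trivially, and by (2.1) these terms total $O(\Psi(x,y)/q)$. For the other $j$ we use Theorem 1 and (2.1), pairing the two terms of that theorem with the two bounds for $\Gamma_j$. This gives
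$$S_f(x,y;a/q)\ll\frac{\Psi(x,y)}{\sqrt q}+\sqrt{xyD},\qquad D=e^{C\sqrt{\mathcal L}},\tag{3.6}$$
with an absolute constant $C$. To improve the last term we need the following lemma.

**Lemma 3.1.** *For $L\ge1$ and complex numbers $c_m$,*
$$\frac1{\varphi(q)}\sum_{\substack{b\bmod q\\(b,q)=1}}\max_{X\le L}\Big|\sum_{m\le X}c_me(mb/q)\Big|^2\ll\frac{L+q}{\varphi(q)}\sum_{m\le L}|c_m|^2.$$
*If $L\le q/\mathcal L$, the factor $(L+q)/\varphi(q)$ may be omitted.*

*Proof.* Montgomery's maximal large sieve [17] bounds the sum of such maxima over any $\xi$-spaced set modulo $1$ by $O((L+\xi^{-1})\sum|c_m|^2)$. The first assertion follows.

Suppose that $h=q/L\ge\mathcal L$. An interval of length $h$ contains
$$\ll h\prod_{p|q,\ p\le h}(1-1/p)\ll\varphi(q)/L$$
integers coprime to $q$. Hence the reduced fractions $b/q$ can be divided into $O(\varphi(q)/L)$ sets, each of them $1/L$-spaced. We apply Montgomery's inequality to each set. ∎

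Let $y_1=\max(x/(qD),q^{3/2+\varepsilon/2})$, and note that $y_1\ge\sqrt x$.

**Case 1:** $y\le y_1$. Then $y\le x/(qD)$, and the first term in (3.6) dominates. Indeed, if $y\ge x^{1/10}$ then $\Psi(x,y)\asymp x$. Otherwise $\sqrt{qxyD}\le x^{3/5}\ll\Psi(x,y)$.

**Case 2:** $y>y_1$. Now $\Psi(x,y)\asymp x$. By (3.6), with $\varepsilon/2$ in place of $\varepsilon$, the $y_1$-smooth integers contribute $\ll x/\sqrt q+\sqrt{xy_1D}$. This is acceptable if $y_1=x/(qD)$. Otherwise $x\le q^{5/2+\varepsilon/2}D<qy$, and $\sqrt{xy_1D}\ll\sqrt{xy}/\log x$.

The other integers contribute
$$\sum_{y_1<p\le y}f(p)\sum_{m\le x/p}f(m)e(amp/q).$$
Consider $p\in(P/2,P]$ with $P=y2^{-j}>y_1$, and put $L=2x/P<2qD$. By the Brun–Titchmarsh theorem, each reduced class modulo $q$ contains $O(P/(\varphi(q)\log x))$ such primes. We apply the Cauchy–Schwarz inequality and Lemma 3.1.

A range with $L\le q/\mathcal L$ contributes $O(\sqrt{xP}/\log x)$. Such ranges exist only if $y>x/q$, and their total is $O(\sqrt{xy}/\log x)$. The remaining $O(\sqrt{\mathcal L})$ ranges contribute
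$$\ll\frac x{\sqrt{\varphi(q)}\log x}\sum_L\Big(1+\sqrt{\frac qL}\Big)\ll\frac{x\sqrt{\mathcal L}}{\sqrt{\varphi(q)}\log x}\ll\frac x{\sqrt q}.$$
This proves the upper bound for large $y$.

**3.3. The upper bound for small $y$.** By Hildebrand–Tenenbaum [14], as $y\to\infty$ we have
$$\alpha\sim\frac{\log(1+y/\log x)}{\log y}.\tag{3.7}$$
If $y\le\log x$, then $\alpha\ll1/\log y$, so $\kappa(q,\alpha)\gg1$ and there is nothing to prove.

Let $y>\log x$, with $y$ small. Then $1/\log y\ll\alpha<1$ and $u\ge\log^{10}y$. Again by [14],
$$\Psi(x,y)\asymp\frac{x^\alpha\zeta(\alpha,y)}{\alpha\sqrt u\log y},\qquad\zeta(s,y)=\prod_{p\le y}(1-p^{-s})^{-1}.\tag{3.8}$$

We insert the weight $W(n/x)$ of Section 2.2. Hildebrand [12] proved that $\Psi(x+h,y)-\Psi(x,y)\le\Psi(h,y)$ for $x,h\ge y\ge y_0$, and $\Psi(x/d,y)\ll d^{-\alpha}\Psi(x,y)$ by [3]. So the resulting error is $O(q^{-2\alpha}\Psi(x,y))$, which is acceptable. By (3.1), the weighted sum equals
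$$\sum_\chi\frac{\chi(a)}{2\pi i}\int_{(\alpha)}B(s,\chi)F(s,\chi)\widetilde W(s)x^s\,ds,\tag{3.9}$$
where
$$B(s,\chi)=\sum_{d|q^\infty}\frac{f(d)G(d,\chi)}{d^s},\qquad F(s,\chi)=\prod_{p\le y}\sum_{k\ge0}\frac{f(p^k)\chi(p^k)}{p^{ks}}.$$
By (3.3), $|B(\alpha+it,\chi)|\le\kappa(q,\alpha)/\Delta(\alpha)$.

For $0<r<1$ and $|w|\le1$ we have $|1+rw|\le1+r-\frac r2(1-\Re w)$. Estimating the higher prime powers trivially, we deduce that
$$|F(\alpha+it,\chi)|\le\Delta(\alpha)\zeta(\alpha,y)e^{-E(\chi,t)},$$
where
$$E(\chi,t)=\sum_{y^{3/4}<p\le y}\gamma_p\big(1-\Re f(p)\chi(p)p^{-it}\big),\qquad\gamma_p=\frac{p^{-\alpha}(1-p^{-\alpha})}2\asymp\frac1{p^\alpha-1}.$$

For $v\ge2$, the primes in $(v/2,v]$ contribute $\asymp v/(v^\alpha-1)$ to the equation defining $\alpha$. Up to a constant factor this increases with $v$, because $\alpha<1$. Therefore
$$\sum_{y^{3/4}<p\le y}\gamma_p\gg u,\qquad\sum_{y/2<p\le y}\gamma_p\gg\frac u{\log y}.\tag{3.10}$$
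In view of (2.5), (3.8) and (3.9), it suffices to show that, uniformly in $f$,
$$\int_\Omega e^{-E(\chi,t)}\ll\frac1{\sqrt u\log y};\tag{3.11}$$
the shift $t_0$ in (2.5) is absorbed into $f$.

Let $A(\chi,t)=\sum_{y/2<p\le y}f(p)\chi(p)p^{-it}$, and let $\Pi$ be the number of its terms. By Lemma 2.1 (b), applied on two translates of $\Omega$, we have $\sum_\chi\int_{|t|\le2\mathcal L}|A|^2\,dt\ll\Pi^2$. Also $|A|$ is Lipschitz in $t$ with constant $\Pi$. Hence the subset of $\Omega$ where $|A|\ge\Pi/2$ is covered by $O(1)$ sets $\{\chi\}\times I$, with $I$ a closed interval of length $1$. Outside these sets $E\gg u/\log y$ by (3.10). That part contributes $O(q\mathcal Le^{-cu/\log y})$ to (3.11), which is negligible.

On a set $\{\chi\}\times I$, let $t_1$ minimize $E(\chi,t)$. For $|w|\le1=|\xi|$ we have
$$1-\Re\xi\le2(1-\Re w)+2(1-\Re w\overline\xi).$$
Thus for $t_1+\tau\in I$
$$4E(\chi,t_1+\tau)\ge\sum_{y^{3/4}<p\le y}\gamma_p\big(1-\cos(\tau\log p)\big).$$
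If $|\tau|\le1/\log y$, the right hand side is $\gg u\tau^2\log^2y$. If $1/\log y<|\tau|\le1$, then on at least one of the intervals $(0.5y,0.6y]$ and $(0.9y,y]$ the distance of $\tau\log p$ from $2\pi\mathbb Z$ is always at least $|\tau|/5$. The right hand side is then $\gg u/\log^3y$. Integrating over $\tau$ we obtain (3.11), and the upper bound follows.

**3.4. The lower bounds.** Suppose first that $y$ is large. In (3.5) take $\chi$ of conductor $q$, or $q/2$ if $2\|q$. By (2.2),
$$M(x,y;q)\gg\frac{\sqrt q}{\varphi(q)}\Psi_q(x,y)\gg\kappa(q,\alpha)\Psi(x,y).$$

Suppose next that $y$ is small. Take $\chi_p$ primitive if $p^\nu\ne2$ and the first entry in (1.3) is strictly larger than the second; this requires $\alpha>1/2$. Take $\chi_p$ principal otherwise. In these two cases $|G_p(n)|$ equals, respectively,
$$\frac{p^{\nu/2}}{\varphi(p^\nu)}(1-\mathbf 1_{p|n})\qquad\text{and}\qquad\frac1{p-1}\mathbf 1_{p^{\nu-1}|n}+\frac{p-2}{p-1}\mathbf 1_{p^\nu|n}.$$
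Multiplying out, we get $|G(n,\chi)|=\sum_{d|q}c_d\mathbf 1_{d|n}$ with
$$\sum_dc_dd^{-\alpha}\asymp\kappa(q,\alpha),\qquad\sum_d|c_d|d^{-\alpha}\le\kappa(q,\alpha)\exp\big(O(\sqrt{\omega(q)})\big).$$
By Theorem 3 of [14], or Théorème 2.4 of [3], for $d\le y$ we have
$$\Psi(x/d,y)=d^{-\alpha}\Psi(x,y)\Big(1+O\Big(\frac1u+\frac{\log y}y\Big)\Big).$$
As $y$ is small, the relative error is $O(\exp(-\frac12\sqrt{\log y}))$, while $\omega(q)=o(\log y)$. Hence (3.5) again gives $M(x,y;q)\gg\kappa(q,\alpha)\Psi(x,y)$.

It remains to show that $M(x,y;q)\gg\sqrt{xy}/\log x$ when $y>x/q$. In this case $y\ge x^{3/5}$. We may assume $x/y\le q/(4\mathcal L)$, since otherwise the bound just proved suffices. As in [18] and [11], we choose the values $f(p)$ for $y/2<p\le y$ last. Aligning their arguments, we can ensure that
$$|S_f(x,y;a/q)|\ge\sum_{y/2<p\le y}|T_{x/p}(ap/q)|,\qquad T_X(\theta)=\sum_{m\le X}f(m)e(m\theta).$$

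On the primes up to $y/2$ let $f$ be completely multiplicative, with independent values uniformly distributed on the unit circle. Let $a$ be a uniformly random reduced residue. For $X=x/p$ we have $\mathbb E|T_X(ap/q)|^2=\lfloor X\rfloor$. Lemma 3.1 applied to $T_X^2$ gives
$$\mathbb E|T_X(ap/q)|^4\ll\#\{m_i\le X:\ m_1+m_2=m_3+m_4,\ m_1m_2=m_3m_4\}\le2X^2.$$
By Hölder's inequality $\mathbb E|T_X(ap/q)|\gg\sqrt X$. Summing over $p$ gives the required bound, and Theorem 2 is proved.

**3.5. Proof of the Corollary.** We may assume that $q$, and hence $x$, is sufficiently large. If $y\le(\log x)^{2-\eta}$, then $\Psi(x,y)\le x^{1/2-\eta'}$ for some $\eta'>0$, and (1.2) is trivial. For large $y$, (1.2) was proved in Section 3.2. If $y\ge(\log x)^{2+\eta}$ is small, then (3.7) gives $1/2+\eta''\le\alpha<1$ for some $\eta''>0$, so $\kappa(q,\alpha)\ll_\eta q^{-1/2}$ by (3.4). This proves the second assertion.

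Now let $f$ be completely multiplicative. Only the range of Section 3.3 with $y>\log x$ needs attention. For $\Re s=\alpha$ we have
$$|B(s,\chi)|=\prod_{p^\nu\|q}|B_p|,\qquad B_p=\sum_{v\ge0}G_p(p^v)w^v,$$
with certain $w=w_p$ satisfying $|w|\le p^{-\alpha}$. Put $R=p^{-\min(\alpha,1/2)}$. We claim that $(1-p^{-\alpha})|B_p|\le R^\nu$.

For non-principal $\chi_p$ this follows from (3.2). For principal $\chi_p$ we have
$$B_p=w^{\nu-1}\frac{pw-1}{(p-1)(1-w)},$$
and, since $pR^2\ge1$,
$$\Big|\frac{pw-1}{1-w}\Big|^2=p+\frac{(p-1)(p|w|^2-1)}{|1-w|^2}\le\Big(\frac{pR-1}{1-R}\Big)^2.$$
If $\alpha\ge1/2$, this gives $|B_p|\le R^\nu/(1-p^{-1})$. If $\alpha<1/2$, it gives $|B_p|\le R^\nu/(1-R)$. The claim follows in both cases, so the argument of Section 3.3 yields
$$S_f(x,y;\theta)\ll q^{-\min(\alpha,1/2)}\Psi(x,y).$$

Let $\sigma=1/2-C_1/\log y$ with a large absolute constant $C_1$. If $\alpha\ge\sigma$, the last estimate implies (1.2). If $\alpha<\sigma$, then
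$$\log\zeta(\sigma,y)\ll\frac1{\log y}\sum_{p\le y}\frac{\log p}{p^\sigma-1}\le u.$$
Hence $\Psi(x,y)\le x^\sigma\zeta(\sigma,y)\le\sqrt x\,e^{-u}\ll\sqrt x/\log x$, and (1.2) is trivial. This proves the Corollary.
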